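\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\occurs}{\sqsubset}
\newcommand{\bin}{\operatorname{bin}}

\title[Logistic computers]{A short proof of the classification of logistic computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A logistic map can be regarded as a computer which accepts the words occurring in its kneading sequence. Rojas and Yampolsky showed that, for almost every parameter, acceptance is decidable in polynomial time relative to the parameter, whereas some computable parameters are Turing complete. We give a short proof of both statements, including the exact and effective realization of every recursively enumerable set. The typical case is deduced by elementary means from one known theorem, the density of a typical non-regular critical orbit in its attractor. The universal parameters are found by bisection, using only continuity.
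\end{abstract}

\maketitle

\section{Introduction}

A Turing machine is a dynamical system, and many dynamical systems can imitate a Turing machine \cite{Moo90}. An example of the second kind says little about how common such behavior is. For that one needs a family of systems, a measure on its parameters, and a fixed rule for reading a computation off an orbit.

Rojas and Yampolsky \cite{RY26} supply these ingredients for the logistic family
\[
f_a(x)=ax(1-x),\qquad a\in[0,4].
\]
One records on which side of $1/2$ each iterate of the critical point falls, and asks whether a given word ever shows up in the record. An algorithm trying to answer may consult the digits of $a$. Their main theorem says that the question is easy for almost every $a$, and as hard as the halting problem for certain computable $a$.

This paper gives a simpler proof, built on three observations. First, a critical orbit which returns within $2^{-2n-3}$ of the critical point at time $n$ is caught by an attracting cycle. So the record of \emph{every} non-regular map can be computed quickly. Second, when the orbit is dense in a finite union of intervals, a word can be tested by pushing these intervals forward, and this only requires updating pairs of integers. Third, a parameter with a suitable record can be located by bisection, provided we leave a little of the record unspecified. That freedom makes transversality, expansion and uniqueness of the parameter unnecessary.

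We keep one deep input, Theorem~\ref{thm:dense}, which is also the starting point of \cite{RY26}. It is a published result in dynamics with no computational content, and we do not reprove it. Every other step is proved below.

\section{Preliminaries}

The definitions are those of \cite{RY26}.

\subsection*{Turing machines}
A set $E\subseteq\N$ is \emph{recursively enumerable} (r.e.) if it is the set of inputs accepted by some Turing machine. It is \emph{r.e.-complete} if, in addition, every r.e.\ set is the preimage of $E$ under a computable function. The halting set is an example.

An \emph{oracle} for a real number $a$ answers a query $q\in\N$ with a dyadic rational within $2^{-q}$ of $a$, at the cost of $q$ steps. A set is \emph{polynomial-time decidable relative to $a$} if some machine decides it in time polynomial in the input length, whichever oracle for $a$ is supplied. The number $a$ is \emph{computable} if it has a computable oracle.

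\subsection*{Logistic computers}
Put $c=1/2$ and $c_n=f_a^n(c)$. The \emph{kneading sequence} of $f_a$ is
\[
K(a)=s_1s_2s_3\cdots,\qquad
s_n=\begin{cases}0,&c_n<c,\\ 1,&c_n\ge c.\end{cases}
\]
We write $w\occurs K(a)$ if the word $w$ is a block of consecutive symbols of $K(a)$.

\begin{definition}
An \emph{observer} is a map $\W:n\mapsto w_n$ from $\N$ to finite binary words. The \emph{logistic computing device} $(a,\W)$ computes the language
\[
S_\W(a)=\{n\in\N:\ w_n\occurs K(a)\}.
\]
The device is \emph{Turing complete} if this language is r.e.-complete.
\end{definition}

\section{Main results}

We prove the main classification theorem of \cite{RY26}. Part (ii) is stated in the strong form obtained there.

\begin{theorem}[\bf Rojas--Yampolsky]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] There is a set of full Lebesgue measure in $[0,4]$ such that, whenever $a$ lies in it and $\W$ is computable in polynomial time, $S_\W(a)$ is polynomial-time decidable relative to $a$.
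\item[(ii)] There is an observer $\W$, computable in polynomial time, such that every r.e.\ set $E$ equals $S_\W(a_E)$ for some computable parameter $a_E$. A program for $a_E$ can be computed from a machine accepting $E$. In particular, $(a_E,\W)$ is Turing complete when $E$ is the halting set.
\end{itemize}
\end{theorem}

As in \cite{RY26}, the machine in (i) is allowed to depend on $a$. The separate result of that paper on topological entropy is not revisited here.

\section{Related work}

The proof of (i) in \cite{RY26} combines Theorem~\ref{thm:dense} with the polynomial recurrence theorem of Avila and Moreira \cite{AM05a}, the computability of the attractor, a passage to a return map, and an admissibility criterion in the parity-lexicographic order. Here Lemma~\ref{lem:gap} replaces the recurrence theorem, and formula \eqref{eq:rule} replaces the other three steps. Lemma~\ref{lem:gap} is a closing argument of a familiar kind. The recursion \eqref{eq:rule} is the one behind Hofbauer's Markov extension \cite{Hof79}, which Okada and Kijima \cite{OK24} use to recognize itineraries of tent maps. For the formal languages of unimodal maps in general, see K\r{u}rka \cite{Kur96}. The division into two cases and the rounding estimate in Corollary~\ref{cor:symbols} follow \cite{RY26}.

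The proof of (ii) in \cite{RY26} perturbs the parameter at the end of the period-three window. It relies on transversality of the critical orbit and on exponential shrinking of parameter cylinders. We borrow its plan of writing delimited code words into the kneading sequence by means of a horseshoe, but need neither of those facts. Realizing kneading sequences by an intermediate value argument goes back to Milnor and Thurston \cite{MT88}, and describing itineraries by nested radicals is classical \cite{Hao89}. Running two comparisons at once, so that one of them must terminate, is the usual device in effective versions of the intermediate value theorem \cite{Wei00}. In Lemma~\ref{lem:bisect} we apply it to two possible continuations of the kneading sequence.

Finally, (i) does require some information about parameter space. An undecidable set is decidable relative to only a null set of reals \cite{Sac63}. Hence (i), applied to an observer listing all words, implies that a kneading sequence with an undecidable set of subwords cannot persist on an interval of parameters. We know no elementary proof of this rigidity statement.

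\section{The typical case: proof of Theorem~\ref{thm:main}(i)}

Write $f=f_a$. We call $a$ \emph{regular} if the critical orbit converges to an attracting cycle.

\begin{theorem}[Lyubich; Avila--Moreira]\label{thm:dense}
For almost every non-regular $a\in[0,4]$ there is $p\ge1$ such that $c_p\ne c_{2p}$ and the closure of $\{c_n:n\ge1\}$ is
\[
T\cup f(T)\cup\dots\cup f^{p-1}(T),
\]
where $T$ is the closed interval with endpoints $c_p$ and $c_{2p}$.
\end{theorem}

The references are as follows. For almost every non-regular parameter, the displayed set is invariant, contains $c$, and is the support of an absolutely continuous invariant measure. This is due to Lyubich \cite{Lyu02}, and is stated in this form in \cite[\S\S1.2--1.3]{AM03}. The critical orbit is equidistributed for that measure \cite[Theorem~B]{AM05b}, and so is dense in its support.

We first show that the symbols of a non-regular kneading sequence are easy to compute.

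\begin{lemma}\label{lem:gap}
If $a$ is not regular, then $|c_n-c|>2^{-2n-3}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\delta=4^{-n-1}$ and $J=[c-\delta,c+\delta]$. On $[0,1]$ we have $|f'(x)|\le8|x-c|\le4$. Therefore
\[
|(f^n)'|\le 4^{n-1}\cdot8\delta=\tfrac12\quad\text{on }J.
\]
If $|c_n-c|\le\delta/2=2^{-2n-3}$, then $f^n$ is a contraction of $J$ into itself. Its fixed point is attracting and attracts $c$, so $a$ is regular.
\end{proof}

\begin{corollary}\label{cor:symbols}
For every non-regular $a$, the word $s_1\cdots s_N$ can be computed from an oracle for $a$ in time polynomial in $N$.
\end{corollary}

\begin{proof}
Let $q=4N+3$, and use the oracle to get a dyadic $\tilde a\in[0,4]$ within $2^{-q}$ of $a$. Put $x_0=c$, and let $x_{n+1}\in[0,1]$ be $f_{\tilde a}(x_n)$ rounded down to a multiple of $2^{-q}$. The errors $e_n=|x_n-c_n|$ satisfy $e_0=0$ and $e_{n+1}\le4e_n+2\cdot2^{-q}$. Hence, for $1\le n\le N$,
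\[
e_n<4^n2^{-q}\le2^{-2n-3}.
\]
By Lemma~\ref{lem:gap}, $x_n$ and $c_n$ lie on the same side of $c$. We have used $O(N)$ arithmetic operations on numbers of $O(N)$ bits.
\end{proof}

A polynomial-time observer produces words of polynomial length. To prove (i), it therefore suffices to decide whether $w\occurs K(a)$ in time polynomial in $m=|w|$, for every regular $a$ and for every $a$ satisfying the conclusion of Theorem~\ref{thm:dense}.

\subsection*{The regular case}
If the attracting cycle contains $c$, then $c$ is periodic. Otherwise each point of the cycle has a neighborhood lying on one side of $c$. In both cases $K(a)=uvvv\cdots$ for some finite words $u$ and $v$, which we build into the machine. It then only has to search for $w$ in $uv^{m+1}$.

\subsection*{The non-regular case}

\begin{proposition}
If a non-regular $a$ satisfies the conclusion of Theorem~\ref{thm:dense}, then $\{w:w\occurs K(a)\}$ is polynomial-time decidable relative to $a$.
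\end{proposition}

\begin{proof}
For $i,j\ge1$, let $\langle i,j\rangle$ be the open interval with endpoints $c_i$ and $c_j$, in either order. The image under $f$ of a nondegenerate interval with endpoints $c_i,c_j$ is a nondegenerate interval with endpoints among $c_{i+1},c_{j+1},c_1$. So the critical orbit has the same closure as the union of a finite list of nonempty intervals $\langle i,j\rangle$. We build this list of pairs into the machine, and let $M$ be the largest index in it.

Put $P_0=[0,c)$ and $P_1=(c,1]$. For $w=b_1\cdots b_m$, the set
\[
C(w)=\{x\in[0,1]:\ f^{k-1}(x)\in P_{b_k}\text{ for }1\le k\le m\}
\]
is open in $[0,1]$. By Lemma~\ref{lem:gap} the critical orbit never returns to $c$, so $w\occurs K(a)$ exactly when $C(w)$ contains some $c_n$ with $n\ge1$. An open set meets a set if and only if it meets its closure. Hence $w\occurs K(a)$ exactly when $C(w)$ meets one of the listed intervals.

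An interval $U$ meets $C(bw')$ if and only if $f(U\cap P_b)$ meets $C(w')$. Since $f$ is strictly monotone on the closure of $P_b$,
\begin{equation}\label{eq:rule}
f\bigl(\langle i,j\rangle\cap P_b\bigr)=
\begin{cases}
\langle i+1,j+1\rangle,& s_i=s_j=b,\\
\langle i+1,1\rangle,& s_i=b\ne s_j,\\
\langle 1,j+1\rangle,& s_j=b\ne s_i,\\
\varnothing,& s_i=s_j\ne b,
\end{cases}
\end{equation}
and in the first three cases a nonempty interval yields a nonempty one.

To test a listed interval, apply \eqref{eq:rule} with $b=b_1,\dots,b_m$ in turn. The interval meets $C(w)$ if and only if the fourth case never arises. This takes at most $m$ steps and uses only $s_1,\dots,s_{M+m}$, which Corollary~\ref{cor:symbols} provides in polynomial time.
\end{proof}

\section{Constructing universal parameters: proof of Theorem~\ref{thm:main}(ii)}

The change of variable $y=a(x-c)$ turns $f_a$ into
\[
g_t(y)=t-y^2,\qquad t=a(a-2)/4.
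\]
We take $t\in[1.8,2]$, so that $a=1+\sqrt{1+4t}\le4$. The \emph{itinerary} of $y$ records a $0$ for each negative term of $y,g_t(y),g_t^2(y),\dots$ and a $1$ for each other term. We have
\[
g_t(0)>0,\qquad g_t^2(0)=t-t^2\le-1.44,\qquad g_t^3(0)\le2-1.44^2<0.
\]
Thus $K(a)$ is $100$ followed by the itinerary of $\xi(t):=g_t^4(0)$. Moreover,
\begin{equation}\label{eq:ends}
\xi(1.8)=1.8-0.2736^2>1,\qquad \xi(2)=-2<-1.
\end{equation}

For $y\in[-1,1]$ we have $0<t-1\le\sqrt{t-1}\le\sqrt{t-y}\le\sqrt3<t$, and hence $0<t-\sqrt{t-y}\le1$. So the formulas
\[
h_{t,01}(y)=-\sqrt{t-\sqrt{t-y}},\qquad
h_{t,11}(y)=\sqrt{t-\sqrt{t-y}}
\]
define monotone maps of $[-1,1]$ into itself. For $B\in\{01,11\}$, the map $g_t$ sends $h_{t,B}(y)$ to $\sqrt{t-y}>0$ and then to $y$. The itinerary of $h_{t,B}(y)$ is therefore $B$ followed by the itinerary of $y$.

A \emph{block word} is a concatenation $u=B_1\cdots B_k$, possibly empty, of the blocks $01$ and $11$. For such a word put
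\[
I_t(u)=h_{t,B_1}\circ\dots\circ h_{t,B_k}\bigl([-1,1]\bigr)=[\alpha_u(t),\beta_u(t)].
\]
The endpoints are nested radicals in $t$. They are continuous in $t$, and computable from $t$ and $u$. By construction:
\begin{itemize}
\item[(a)] $I_t(uv)\subseteq I_t(u)$ for all block words $u$ and $v$;
\item[(b)] the itinerary of every point of $I_t(u)$ begins with $u$.
\end{itemize}

\begin{lemma}[Bisection]\label{lem:bisect}
From an algorithm which lists block words $v_1,v_2,\dots$, one can compute a parameter $a$ such that
\[
K(a)=100\,v_1\pi_1\,v_2\pi_2\cdots
\]
for some words $\pi_k\in\{0101,\,0111\}$.
\end{lemma}

\begin{proof}
We construct words $u_k=v_1\pi_1\cdots v_k\pi_k$ and nested rational intervals $[l_k,r_k]$, each half as long as the one before, such that
\begin{equation}\label{eq:bracket}
\xi(l_k)>\beta_{u_k}(l_k),\qquad \xi(r_k)<\alpha_{u_k}(r_k).
\end{equation}
By \eqref{eq:ends}, we may start with the empty word $u_0$ and $[l_0,r_0]=[1.8,2]$.

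At step $k$, let $\tau$ be the midpoint of $[l_{k-1},r_{k-1}]$. By (b), the two closed intervals
\[
I_\tau(u_{k-1}v_k\,0101),\qquad I_\tau(u_{k-1}v_k\,0111)
\]
are disjoint. So $\xi(\tau)$ lies strictly above or strictly below at least one of them. Compute with increasing precision until one of these four strict inequalities is confirmed, and let $\pi_k$ be the corresponding suffix. If $\xi(\tau)$ was found to lie above the interval, set $[l_k,r_k]=[\tau,r_{k-1}]$. If below, set $[l_k,r_k]=[l_{k-1},\tau]$. Then \eqref{eq:bracket} holds at the new endpoint by our choice, and at the old endpoint by (a).

The intervals shrink to a point $t$, which this procedure computes. Fix $k$. For $j\ge k$, \eqref{eq:bracket} and (a) give
\[
\xi(l_j)>\alpha_{u_k}(l_j),\qquad \xi(r_j)<\beta_{u_k}(r_j).
\]
Letting $j\to\infty$, we get $\xi(t)\in I_t(u_k)$. By (b), the itinerary of $\xi(t)$ begins with $u_k$ for every $k$. So $a=1+\sqrt{1+4t}$ is as required.
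\end{proof}

We now choose an observer which ignores the words $\pi_k$. Encode the letters $d\in\{0,1,2,3\}$ by the block words
\[
\kappa(d)=01\,(11)^d=0\,1^{2d+1},
\]
and extend $\kappa$ to sequences by concatenation. Note that $0101=\kappa(00)$ and $0111=\kappa(1)$. The letters $2$ and $3$ will serve as brackets around the binary expansion $\bin(n)$ of $n$. Define $\W$ by
\[
w_n=\kappa\bigl(2\,\bin(n)\,3\bigr).
\]
This observer is computable in polynomial time.

Given a machine accepting $E$, let $v_k$ be the concatenation, in increasing order of $n$, of the words $w_n$ for which $n\le k$ and $n$ is accepted within $k$ steps. Let $a_E$ be the parameter computed in Lemma~\ref{lem:bisect}. Then
\[
K(a_E)=100\,\kappa(\omega),
\]
where $\omega$ is a concatenation of words $00$, $1$, and $2\,\bin(n)\,3$ with $n\in E$. Every $n\in E$ is used, so $E\subseteq S_\W(a_E)$.

Conversely, suppose that $w_n\occurs K(a_E)$. The word $w_n$ begins with $01$, while both zeros of the prefix $100$ are followed by a zero. So the occurrence starts at a zero of $\kappa(\omega)$, that is, at the beginning of the code of a letter. Each letter is determined by the length of its run of ones. Every run in $w_n$ is complete, since it is either followed by a zero of $w_n$ or is the final run $1^7$, which has the greatest possible length. Hence $2\,\bin(n)\,3$ occurs in $\omega$. But the letter $2$ appears in $\omega$ only at the start of a word $2\,\bin(n')\,3$ with $n'\in E$, and reading up to the next $3$ gives $n=n'$. Therefore
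\[
S_\W(a_E)=E. \qed
\]

\end{document}
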